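\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}\def\bbR{\mathbb{R}}\def\bbS{\mathbb{S}}
\def\bbE{\mathbb{E}}\def\bbP{\mathbb{P}}\def\bbL{\mathbb{L}}
\def\AA{\mathcal{A}}\def\CC{\mathcal{C}}\def\DD{\mathcal{D}}\def\EE{\mathcal{E}}
\def\KK{\mathcal{K}}\def\MM{\mathcal{M}}\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}\def\QQ{\mathcal{Q}}
\def\FFF{\mathfrak{F}}\def\GGG{\mathfrak{G}}\def\UU{\mathfrak{U}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}
\def\HH{\mathsf{H}}\def\BB{\mathsf{B}}\def\TT{\mathsf{T}}
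\def\Alg{\mathbf{Alg}}\def\lc{\mathrm{lc}}\def\nun{\mathrm{nu}}
\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\Der{\mathrm{Der}}
\def\Sym{\mathrm{Sym}}\def\Pol{\mathrm{Pol}}\def\Harr{\mathrm{Harr}}
\def\Conf{\mathrm{Conf}}\def\Map{\mathrm{Map}}\def\ori{\mathrm{or}}
\def\dd{\mathrm{d}}\def\cc{\mathrm{c}}\def\CE{\mathrm{CE}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Universal Massey products of all orders for\\ locally constant prefactorization algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper identifies all universal Massey products of a locally constant prefactorization algebra on $\bbR^m$, $m\geq 2$, and computes the groups in which they lie. This yields a necessary and sufficient criterion for formality and shows that the binary invariant of Bruinsma, Schenkel and Vicedo is the Browder bracket. As applications, we prove that every $L_\infty$-algebra is determined up to quasi-isomorphism by its factorization envelope, and we compute the obstruction groups on an arbitrary manifold when the cohomology algebra is free.
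\end{abstract}

\tableofcontents

\section{Introduction and summary}
Locally constant prefactorization algebras \cite{CG} describe the observables of topological quantum field theories. Such an object $\FFF$ assigns a cochain complex to each disk in an $m$-dimensional manifold $M$. For $m\geq 2$, which we assume throughout, the cohomology of this complex is a graded commutative algebra $A$. What is lost in passing to cohomology is recorded by a sequence of classes $\vartheta_2,\vartheta_3,\dots$ in operadic Gamma-cohomology \cite{Dimitrova,Emprin}. The class $\vartheta_n$, called the \textit{universal Massey product} of order $n-1$, comes from the values of a minimal model on trees with $n$ vertices. It is defined once its predecessors vanish, and $\FFF$ is formal precisely when the whole sequence vanishes. Since the Gamma complex is indexed by all trees of nested disks, it is far from evident what these classes contain.

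Two earlier works extract part of this information. On $\bbR^2$, Bruinsma, Schenkel and Vicedo \cite{BSV} obtained from $\vartheta_2$ a Poisson bracket $L$ of degree $-1$. They conjectured \cite[Remark 3.9]{BSV} that $L$ is the bracket of the associated $\bbE_2$-algebra and that higher Massey products detect an analogous bracket on $\bbR^m$. Emprin and Takeda \cite{ET} recently constructed from $\vartheta_m$ a Poisson bracket of degree $1-m$ on $\bbR^m$, assuming that $\vartheta_2=\dots=\vartheta_{m-1}=0$. They deduced that the factorization envelope of an ordinary Lie algebra is formal only if the Lie algebra is abelian, and that the envelope of an $L_\infty$-algebra is not formal if the bracket on its cohomology is non-zero. For a general $\FFF$, these brackets give only sufficient conditions for non-formality. Emprin and Takeda ask how much data $\FFF$ carries beyond its product and its bracket.

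The purpose of this paper is to answer this question on $\bbR^m$, with no hypothesis on $\FFF$ other than local constancy. Our main result, Theorem \ref{theo:main}, computes the entire Gamma-cohomology:
\begin{equation}\label{eqn:intro}
\HH^{n,q}\Gamma_{\bbR^m}(A)\,\cong\,\bigoplus_{k\geq 1}\TT_k^{\,n-m(k-1),\,q}(A)\quad.
\end{equation}
Here $n$ counts vertices, $q$ is the degree of the operations, and $\TT_k^{i,q}(A)$ is the $i$-th derived space of $k$-vector fields on $A$. The theorem also identifies every $\vartheta_n$ with the corresponding class of a dg Poisson algebra $\Psi(\FFF)$. When $A$ is free, as for factorization envelopes and linear Chern-Simons theory, the answer is particularly simple: $\FFF$ is classified by a sequence $\pi_2,\pi_3,\dots$ of polyvector fields up to gauge equivalence, it is formal if and only if all of them vanish, and the first non-zero $\pi_k$ equals $\vartheta_{m(k-1)}$.

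The tools we use are Lurie's comparison with $\bbE_m$-algebras \cite{HA} and the formality of the little disks operads. It is well known, and recalled in \cite{BSV}, that together they relate prefactorization algebras to Poisson algebras at the level of homotopy theories. We turn this into a comparison of Gamma complexes and obstruction classes. The description of the Poisson deformation complex by polyvector fields is standard, see \cite{Kontsevich,CW,Melani}, and decompositions similar to \eqref{eqn:intro} are familiar from higher Hochschild theory \cite{Pirashvili,Francis}. The use of linking spheres in posets of disks is taken from \cite{BSV,ET}.

The paper is organized as follows. Section \ref{sec:prelim} collects the results we quote and proves a lemma on changing the operad. Section \ref{sec:Rm} contains the main theorem. There we also prove the conjecture that $L$ is the Browder bracket (Theorem \ref{theo:bracket}), describe $\vartheta_2$ completely (Corollary \ref{cor:first}) and treat free cohomology algebras (Theorem \ref{theo:free}). Even among algebras with the cohomology of the envelope of an ordinary Lie algebra $\g$, the bracket turns out to miss an invariant, namely a class in $\HH^{m+1}_{\CE}(\g)$ (Corollary \ref{cor:classification}).

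In Section \ref{sec:envelopes} we determine $\Psi$ on factorization envelopes. The outcome, anticipated by Knudsen \cite{Knudsen}, is the symmetric algebra with its linear Poisson structure; see \cite{ABH} for related results on higher enveloping algebras. It follows that the envelope of an arbitrary $L_\infty$-algebra $\g$ determines $\g$ up to quasi-isomorphism, and that it is formal if and only if $\g$ is homotopy abelian (Corollary \ref{cor:envelope}). The analogous reconstruction problem for ordinary enveloping algebras is studied in \cite{CPRW}.

Section \ref{sec:manifolds} deals with arbitrary manifolds. For free cohomology algebras, we compute all obstruction groups in terms of the cohomology of $M$ (Theorem \ref{theo:global}) and find exactly which orders of Massey products occur (Proposition \ref{prop:orders}). For other cohomology algebras we obtain only a spectral sequence, and we show that it fails to degenerate on even-dimensional spheres (Proposition \ref{prop:sphere}). We do not determine its differentials in general, nor do we classify the algebras themselves on a general manifold.

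\section{\label{sec:prelim}Background on operadic obstruction theory}
We work with cochain complexes and colored dg-operads over a field $\bbK$ of characteristic $0$, using the conventions of \cite[Section 2]{BSV} and \cite{LV}.

\subsection{Gamma-cohomology and universal Massey products}
All our cooperads are conilpotent and of the form $\CC=I_\circ\oplus\bigoplus_{n\geq 1}\CC_{(n)}$, with $\CC_{(n)}$ concentrated in degree $-n$. We call $n$ the \textit{weight}. For the bar construction $\BB\PP$ of an augmented operad in degree $0$, it is the number of vertices. The cobar construction $\Omega\CC$ is cofibrant, because the differential of a generator involves only generators of smaller weight. Every $\Omega\CC$-algebra $X$ has the cofibrant bar-cobar resolution $RX\to X$, which is semi-free on $\CC\circ X$. Quasi-isomorphic operads, such as $\PP$ and $\Omega\BB\PP$, have equivalent $\infty$-categories of algebras \cite{Hinich}, and we identify these.

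Let $A$ be a graded algebra over $\HH^0\Omega\CC$, with twisting morphism $\alpha$. Its \textit{Gamma complex} is the twisted convolution dg-Lie algebra
\begin{equation}
\Gamma_\CC(A)\,:=\,\big([\CC,\End_A],\ \partial_\Gamma=\partial+[\alpha,-]\big)\,\cong\,\Der(RA,A)\quad.
\end{equation}
A cochain has bidegree $(n,q)$ if it is supported in weight $n$ and its values are operations of degree $q$. Its total degree is $n+q$, and $\partial_\Gamma$ has bidegree $(1,0)$.

A \textit{marked algebra} is an $\Omega\CC$-algebra $X$ with an isomorphism of algebras $\HH X\cong A$. Let $\MM_\CC(A)$ be the set of marked algebras up to zig-zags of quasi-isomorphisms that respect the markings. A minimal model of $X$ has the form $\beta=\alpha+\beta^{(2)}+\beta^{(3)}+\cdots$, with $\beta^{(n)}$ of bidegree $(n,1-n)$. By homotopy transfer and the description of $\infty$-isotopies as gauge transformations \cite{LV,DSV}, the assignment $X\mapsto\beta-\alpha$ is a bijection
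\begin{equation}\label{eqn:MC}
\MM_\CC(A)\,\cong\,\mathrm{MC}\big(\Gamma^{<0}_\CC(A)\big)\big/\text{gauge}\quad,\qquad \Gamma^{<0}_\CC(A):=\prod_{q<0}\Gamma_\CC^{\bullet,q}(A)\quad.
\end{equation}
If $X$ has a minimal model with $\beta^{(j)}=0$ for $2\leq j<n$, then $\beta^{(n)}$ is a cocycle and one sets
\begin{equation}
\vartheta_n(X)\,:=\,\big[\beta^{(n)}\big]\,\in\,\HH^{n,1-n}\Gamma_\CC(A)\quad.
\end{equation}

\begin{lem}[\cite{Dimitrova,Emprin}]\label{lem:obstruction}
The class $\vartheta_n(X)$ is independent of this minimal model. It vanishes if and only if $\vartheta_{n+1}(X)$ is defined, and $X$ is formal if and only if all $\vartheta_n(X)$ vanish.
\end{lem}
\begin{proof}
Suppose that a gauge parameter $\lambda=\sum_{j\geq 1}\lambda^{(j)}$ relates two such models. Comparing weights gives $\partial_\Gamma\lambda^{(j)}=0$ for $j<n-1$, and the components of weight $n$ differ by $\partial_\Gamma\lambda^{(n-1)}$. Conversely, an exact $\beta^{(n)}$ is removed by a gauge parameter of weight $n-1$. The composite of these transformations over all $n$ converges.
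\end{proof}

\subsection{Change of operads}
We write $A\oplus A[s]$ for the trivial square-zero extension of $A$, and $\Map_{/A}$ for derived mapping spaces of algebras over $A$.

\begin{lem}\label{lem:change}
Let $f:\Omega\CC\to\Omega\DD$ be an operad morphism, possibly changing colors, and let $A$ be a graded algebra over $\HH^0\Omega\DD$.
\begin{itemize}
\item[(a)] There is a bidegree-preserving cochain map $f^\ast:\Gamma_\DD(A)\to\Gamma_\CC(f^\ast A)$. On cohomology it depends only on the homotopy class of $f$.
\item[(b)] If $\vartheta_n(X)$ is defined, then so is $\vartheta_n(f^\ast X)$, and $\vartheta_n(f^\ast X)=f^\ast\vartheta_n(X)$.
\item[(c)] If restriction along $f$ is bijective on $\pi_0\Map_{/A}(A,A\oplus A[s])$ for all integers $s$, then $f^\ast$ is a quasi-isomorphism.
\end{itemize}
\end{lem}
\begin{proof}
For an operad $\OO$ and a morphism of $\OO$-algebras $X\to A$, the multilinear maps from $X$ to $A$ form an infinitesimal $\OO$-bimodule $\End_{X,A}$. Let $\mathsf{D}_\OO(X)$ be the homotopy fiber of the cochain map
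\[
[X,A]\,\longrightarrow\,\Der(\OO,\End_{X,A})
\]
that sends a linear map to its failure to be a derivation. This complex is contravariant in both $X$ and $\OO$, and it naturally contains $\Der(X,A)$. An operadic derivation on $\Omega\CC$ is determined by its values on the generators, so $\mathsf{D}_{\Omega\CC}(X)=\Der(RX,A)$. In particular $\mathsf{D}_{\Omega\CC}(A)=\Gamma_\CC(A)$, which defines $f^\ast$.

The action on $A$ vanishes on operations of negative degree. Hence the cochains of weight $n\geq 1$ are exactly the operadic derivations supported in degree $1-n$, and $f^\ast$ preserves bidegrees. The functor $\mathsf{D}$ preserves quasi-isomorphisms between cofibrant operads. Applying this to a cylinder object completes the proof of (a).

For (b), suppose that $\beta^{(j)}=0$ for $2\leq j<n$. The structure map $\Omega\DD\to\End_A$ of $\beta$ then vanishes in all degrees strictly between $1-n$ and $0$. In degree $1-n$ it is the derivation $\beta^{(n)}$, since it kills each monomial of this degree that contains two generators of negative degree. Precomposing with $f$ gives a minimal model of $f^\ast X$ with the same vanishing property, whose component of weight $n$ is $f^\ast\beta^{(n)}$.

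For (c), choose cofibrant resolutions $X\to A$ and $Y\to f^\ast X$. They give a commutative diagram
\[
\xymatrix@R=1.6em{
\Der(X,A)\ar[r]\ar[d] & \mathsf{D}_{\Omega\DD}(X)\ar[d] & \Gamma_\DD(A)\ar[l]\ar[d]^-{f^\ast}\\
\Der(Y,f^\ast A)\ar[r] & \mathsf{D}_{\Omega\CC}(Y) & \Gamma_\CC(f^\ast A)\ar[l]
}
\]
The horizontal maps are induced by quasi-isomorphisms between cofibrant algebras, so they are quasi-isomorphisms. On $\HH^s$, the left vertical map is the one assumed to be bijective.
\end{proof}

\subsection{Disks, little disks and Poisson algebras}
The colors of the prefactorization operad $\PP_M$ are the \textit{disks} in $M$, i.e.\ the open subsets diffeomorphic to $\bbR^m$. There is one operation $(D_1,\dots,D_r)\to D$ for each family of $r\geq 0$ disjoint disks in $D$. An algebra $\FFF$ is \textit{locally constant} if all unary operations act by quasi-isomorphisms. Its cohomology is then a local system of unital graded commutative algebras \cite[Proposition 3.5]{BSV}, which on $\bbR^m$ is a single algebra $A$. We abbreviate $\Gamma_{\BB\PP_M}$ and $\MM_{\BB\PP_M}$ by $\Gamma_M$ and $\MM_M$.

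Let $\QQ\subseteq\PP_{\bbR^m}$ be the full suboperad on the bounded Euclidean balls, and let $\bbE_m$ be the operad of singular chains on the little $m$-disks operad. Translating and rescaling the outgoing ball defines a morphism $\gamma:\QQ\to\bbE_m$. A superscript $\nun$ indicates that nullary operations are deleted. We write $\Alg(\OO)$ for the $\infty$-category of dg-algebras over $\OO$, and $\Alg^\lc$ for its locally constant part. By \cite[Theorem 4.1.1]{Hinich}, these agree with the $\infty$-categories used in \cite{HA}.

\begin{theo}[Lurie]\label{theo:Lurie}
\begin{itemize}
\item[(a)] The restriction functors from $\Alg^\lc(\PP_{\bbR^m})$ to $\Alg^\lc(\QQ)$, and to $\Alg^\lc(\PP_U)$ for any disk $U\subseteq\bbR^m$, are equivalences.
\item[(b)] Restriction along $\gamma$ gives equivalences $\Alg(\bbE_m)\simeq\Alg^\lc(\QQ)$ and $\Alg(\bbE_m^\nun)\simeq\Alg^\lc(\QQ^\nun)$.
\item[(c)] Forgetting the unit identifies $\Alg(\bbE_m)$ with the subcategory of $\Alg(\bbE_m^\nun)$ consisting of the algebras whose cohomology has a unit and the morphisms that preserve it.
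\end{itemize}
\end{theo}
Items (a) and (b) follow from \cite[Theorem 5.4.5.9 and Proposition 5.4.5.15]{HA}, and (c) is \cite[Theorem 5.4.4.5]{HA}. Lurie's argument is written for topological disks and applies to any basis of disks; see \cite[Section 2]{CC} for balls and \cite{KSW} for general bases.

The cohomology $\bbP_m$ of $\bbE_m$ is the operad of unital Poisson algebras with a bracket of degree $1-m$. The resulting bracket on the cohomology of an $\bbE_m$-algebra is the \textit{Browder bracket}.

\begin{theo}[\cite{Kontsevich,Tamarkin,Fresse,FW} and \cite{GJ}]\label{theo:formality}
The operad $\bbE_m$, including its nullary operation, is quasi-isomorphic to $\bbP_m$. The operad $\bbP_m^\nun$ is Koszul.
\end{theo}
We denote the Koszul dual cooperad of $\bbP_m^\nun$ by $\KK$. Fix quasi-isomorphisms $\bbE_m\leftarrow\EE\to\bbP_m$ that induce the identity on cohomology, the first one surjective. Lift $\Omega\BB\QQ\to\QQ\to\bbE_m$ to $\EE$ and project to $\bbP_m$. Then lift the non-unital part of the result along the surjective quasi-isomorphism $\Omega\KK\to\bbP_m^\nun$. This gives morphisms
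\begin{equation}
\overline{\phi}:\Omega\BB\QQ\longrightarrow\bbP_m\quad,\qquad \phi:\Omega\BB\QQ^\nun\longrightarrow\Omega\KK\quad.
\end{equation}
By Theorem \ref{theo:Lurie}, restriction along either of them is an equivalence onto the locally constant algebras. Both are compatible with the morphisms to the commutative operad, since these are determined on $\HH^0$.

For a locally constant $\FFF$ on $\bbR^m$, we define the dg $\bbP_m$-algebra
\begin{equation}\label{eqn:Psi}
\Psi(\FFF)\,:=\,\overline{\phi}_!\,R(\FFF\vert_\QQ)\quad,
\end{equation}
where $\overline{\phi}_!$ is left adjoint to restriction. It is semi-free on $\bigoplus_D(\BB\QQ\circ\FFF)(D)$. The functor $\Psi$ is an equivalence of $\infty$-categories, and the natural maps
\begin{equation}\label{eqn:unit}
\FFF\vert_\QQ\,\longleftarrow\,R(\FFF\vert_\QQ)\,\longrightarrow\,\overline{\phi}^{\,\ast}\Psi(\FFF)
\end{equation}
are quasi-isomorphisms.

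\section{\label{sec:Rm}Locally constant prefactorization algebras on $\bbR^m$}
\subsection{Universal Massey products of all orders}
Let $A$ be a unital graded commutative algebra. Let $\Harr(A):=\mathrm{coLie}(A[1])[-1]$, where a Lie word with $i+1$ letters has homological degree $i$. With the Harrison differential, $\bbL_A:=A\otimes\Harr(A)$ is a complex of free graded $A$-modules that models the cotangent complex of $A$. We define
\begin{equation}
\TT_k^{i,q}(A)\,\subseteq\,\mathrm{Ext}_A^{i,q}\big(\bbL_A^{\otimes_A k},A\big)
\end{equation}
to be the part that is symmetric under permutations of the $k$ factors if $m$ is even, and antisymmetric if $m$ is odd. Here $i\geq 0$ is the $\mathrm{Ext}$-degree and $q$ the internal degree. Thus $\TT_1$ is Andr\'e-Quillen cohomology. The space $\Pol_k^q(A):=\TT_k^{0,q}(A)$ consists of the multiderivations $A^{\otimes k}\to A$ of degree $q$ that become graded symmetric on $A[m]$.

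\begin{theo}\label{theo:main}
Let $m\geq 2$ and let $A$ be any unital graded commutative algebra.
\begin{itemize}
\item[(1)] For all $n$ and $q$ there are isomorphisms, natural under isomorphisms of $A$,
\begin{equation}\label{eqn:main}
\HH^{n,q}\Gamma_{\bbR^m}(A)\,\cong\,\HH^{n,q}\Gamma_\KK(A)\,\cong\,\bigoplus_{k\geq 1}\TT_k^{\,n-m(k-1),\,q}(A)\quad.
\end{equation}
\item[(2)] The functor $\Psi$ induces a bijection $\MM_{\bbR^m}(A)\cong\MM_\KK(A)$. The class $\vartheta_n(\FFF)$ is defined if and only if $\vartheta_n(\Psi(\FFF))$ is, and \eqref{eqn:main} identifies the two. All of them vanish if and only if $\FFF$ is formal, if and only if $\Psi(\FFF)$ is quasi-isomorphic to $A$ with the zero bracket.
\item[(3)] Whenever $\vartheta_n(\FFF)$ is defined, its $k=1$ component is the class $\vartheta_n$ of the commutative dg-algebra underlying $\Psi(\FFF)$. For $n<m$ there is no other component. For $n=m$ there is exactly one more, which lies in $\Pol_2^{1-m}(A)$ and is the Browder bracket.
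\end{itemize}
\end{theo}
\begin{proof}
Consider the operad morphisms
\[
\Omega\BB\PP_{\bbR^m}\,\stackrel{\iota}{\longleftarrow}\,\Omega\BB\QQ^\nun\,\stackrel{\phi}{\longrightarrow}\,\Omega\KK\quad,
\]
where $\iota$ is the inclusion. Both restriction functors preserve the commutative algebras $A$ and $A\oplus A[s]$. Restriction along $\phi$ is fully faithful. By Theorem \ref{theo:Lurie}, restriction along $\iota$ identifies mapping spaces between locally constant algebras with those components that preserve the unit in cohomology. A non-unital section of $A\oplus A[s]\to A$ sends $1$ to an idempotent $(1,x)$, and $(1,x)^2=(1,2x)$ forces $x=0$. So Lemma \ref{lem:change} (c) applies to both $\iota$ and $\phi$, and we obtain quasi-isomorphisms
\begin{equation}\label{eqn:zigzag}
\Gamma_{\bbR^m}(A)\,\stackrel{\iota^\ast}{\longrightarrow}\,\Gamma_{\BB\QQ^\nun}(A)\,\stackrel{\phi^\ast}{\longleftarrow}\,\Gamma_\KK(A)\quad.
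\end{equation}

Every marked $\QQ^\nun$-algebra with cohomology $A$ is locally constant and has a unit in cohomology, which is preserved by every equivalence. Hence both restriction functors are also bijective on equivalence classes of marked algebras. By \eqref{eqn:unit} we have $\iota^\ast\FFF\simeq\phi^\ast\Psi(\FFF)$. Item (2) now follows by induction on $n$ from Lemmas \ref{lem:obstruction} and \ref{lem:change} (b), together with the fact that $\Psi$ is an equivalence.

To compute $\Gamma_\KK(A)$, recall from \cite{GJ,CW} that
\[
\KK\circ A\,=\,\bigoplus_{k\geq 1}\Sym^k\big(\Harr(A)[m]\big)[-m]\quad.
\]
A product of $k$ Lie words with $r$ letters in total involves $r-k$ cogenerators dual to the product, each of weight $1$, and $k-1$ cogenerators dual to the bracket, each of weight $m$. Its weight is therefore
\begin{equation}\label{eqn:weight}
n\,=\,(r-k)+m(k-1)\quad.
\end{equation}
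Since the bracket of $A$ is zero, $\partial_\Gamma$ is the Harrison differential acting on each word. Thus
\[
\Gamma_\KK(A)\,=\,\prod_{k\geq 1}\Hom_A\big(\Sym_A^k(\bbL_A[m]),A[m]\big)\quad,
\]
where $r-k$ is the $\mathrm{Ext}$-degree. Taking invariants is exact in characteristic $0$, so (1) follows.

The generators with $k=1$ generate the Koszul resolution of the non-unital commutative operad inside $\Omega\KK$. Restriction to it is the projection onto the factor $k=1$, so Lemma \ref{lem:change} (b) gives the first claim in (3). By \eqref{eqn:weight}, the only generator with $k\geq 2$ and weight at most $m$ has $r=k=2$. On a minimal model it acts by the bracket of $\HH\Psi(\FFF)$. This is the Browder bracket, because $\bbE_m\leftarrow\EE\to\bbP_m$ induce the identity on cohomology.
\end{proof}

\subsection{The binary invariant}
We now express the Browder bracket directly in terms of $\FFF$, without assuming that any $\vartheta_n$ vanishes. For a disk $U$, let $\mathsf{C}_U$ be the poset of ordered pairs of disjoint disks in $U$. The products $D_1\times D_2$ form a basis of the configuration space $\Conf_2(U)$. By \cite[Theorem A.3.1]{HA} there are weak equivalences
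\begin{equation}\label{eqn:SvK}
\vert\mathsf{C}_U\vert\,\longleftarrow\,\hocolim_{\mathsf{C}_U}\,D_1\times D_2\,\longrightarrow\,\Conf_2(U)\,\simeq\,\bbS^{m-1}\quad.
\end{equation}
The same holds for the subposet of pairs of balls. Set $\GGG(U):=\hocolim_{\mathsf{C}_U}\FFF(D_1)\otimes\FFF(D_2)$, computed by the usual simplicial chain complex. The unary and binary operations of $\FFF$ give maps
\begin{equation}\label{eqn:span}
C_\bullet(\mathsf{C}_U)\otimes\FFF(U)^{\otimes 2}\,\stackrel{e}{\longleftarrow}\,\GGG(U)\,\stackrel{\mu}{\longrightarrow}\,\FFF(U)\quad,
\end{equation}
and $e$ is a quasi-isomorphism by local constancy. For $a,b\in A$ we define
\begin{equation}
\langle a,b\rangle\,:=\,\mu_\ast\,e_\ast^{-1}\big([\bbS^{m-1}]\otimes a\otimes b\big)\quad.
\end{equation}
This operation is independent of $U\subseteq\bbR^m$, is invariant under quasi-isomorphisms of $\FFF$, and can be computed using only balls.

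\begin{theo}\label{theo:bracket}
For every locally constant prefactorization algebra on $\bbR^m$, the operation $\langle-,-\rangle$ is the Browder bracket. For $m=2$ it equals the invariant $L$ of \cite{BSV}, up to an overall sign fixed by the orientation conventions.
\end{theo}
\begin{proof}
For the first claim, we may assume that $\FFF\vert_\QQ=\gamma^\ast B$ for an $\bbE_m$-algebra $B$, that $U$ is a ball, and that $\mathsf{C}_U$ consists of pairs of balls. For a ball $D$, let $E(D)$ be the contractible space of balls contained in $D$. Rescaling identifies it with the space of unary little disks operations. So a cocycle $a\in B$ defines maps $C_\bullet(E(D))\to\gamma^\ast B(D)$, which are natural in $D$. Two cocycles $a,b$ define a map
\[
Z\,:=\,\hocolim_{\mathsf{C}_U}\,C_\bullet(E(D_1))\otimes C_\bullet(E(D_2))\,\longrightarrow\,\GGG(U)\quad.
\]
The projection $Z\to C_\bullet(\mathsf{C}_U)$ is a quasi-isomorphism. Since $E(U)$ is contractible, the composite of $Z\to\GGG(U)$ with $e$ induces $z\mapsto z\otimes[a]\otimes[b]$ on cohomology. Its composite with $\mu$ is the map $Z\to\bbE_m(2)$ that regards two balls in $U$ as a binary operation, followed by the action on $a\otimes b$. Taking centers of balls identifies $Z\to\bbE_m(2)$ with the right-hand equivalence in \eqref{eqn:SvK}. Hence $\langle[a],[b]\rangle$ is the action of the fundamental class of $\bbS^{m-1}$.

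Now let $m=2$. The invariant $L$ is defined in \cite[Section 3.4]{BSV} from disks $D_1,D_2\subset D_u\cap D_d$ such that $D_u\cup D_d$ is an annulus around a further disk $\widetilde{D}$. It uses the retract $(\widetilde{i},\widetilde{p},\widetilde{h})$ of \cite[Lemma 3.6]{BSV}, in which every $\widetilde{p}_D$ is extension to $\bbR^2$ followed by one projection $p:\FFF(\bbR^2)\to A$. Suppressing extension maps, put
\[
a_1:=\widetilde{i}_{D_1}a~,\quad a_2:=\widetilde{i}_{D_2}a~,\quad \widetilde{b}:=\widetilde{i}_{\widetilde{D}}b~,\quad
u:=\widetilde{h}_{D_u}(a_1-a_2)~,\quad v:=\widetilde{h}_{D_d}(a_1-a_2)\quad.
\]
The definition of $L$ reads $L(a,b)=p(u\cdot\widetilde{b}-v\cdot\widetilde{b})$. The retract identities give $\dd u=a_2-a_1$, $\dd v=a_2-a_1$ and $p(u)=p(v)=0$. Consider the loop
\[
\ell\,:\quad (D_1,\widetilde{D})<(D_u,\widetilde{D})>(D_2,\widetilde{D})<(D_d,\widetilde{D})>(D_1,\widetilde{D})
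\]
in $\mathsf{C}_{\bbR^2}$. It winds once around $\widetilde{D}$, so it represents $\pm[\bbS^1]$. Place $u\otimes\widetilde{b}$ at $(D_u,\widetilde{D})$ and $-v\otimes\widetilde{b}$ at $(D_d,\widetilde{D})$, and add the four oriented edges of $\ell$, with coefficient $a_i\otimes\widetilde{b}$ on the edges containing $(D_i,\widetilde{D})$. This gives a cocycle $z\in\GGG(\bbR^2)$. It satisfies $p\,\mu(z)=L(a,b)$ and $(\mathrm{id}\otimes p\otimes p)\,e(z)=\pm\,\ell\otimes a\otimes b$, which proves the second claim.
\end{proof}

\begin{cor}\label{cor:first}
Let $[m_3]\in\TT_1^{2,-1}(A)$ be the Harrison class of the ternary operation in a commutative minimal model of $\Psi(\FFF)$. The universal first-order Massey product of $\FFF$ is $\vartheta_2=([m_3],\pm L)$ for $m=2$, and $\vartheta_2=[m_3]$ for $m\geq 3$.
\end{cor}
\begin{proof}
Combine Theorem \ref{theo:main} (3) for $n=2$ with Theorem \ref{theo:bracket}.
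\end{proof}

\subsection{Free cohomology algebras}
The cocycles of $\Gamma_\KK(A)$ that are supported on generators with $r=k$ are precisely the multiderivations. Since the convolution bracket is additive in $r-k$, they form a dg-Lie subalgebra $\Pol(A)\subseteq\Gamma_\KK(A)$, with zero differential and the Schouten bracket. The space $\Pol_k^q(A)$ has total degree $m(k-1)+q$.

A \textit{homotopy Poisson structure} on $A$ is a sum $\pi=\sum_{k\geq 2}\pi_k$ with $\pi_k\in\Pol_k^{1-m(k-1)}(A)$ and $[\pi,\pi]=0$. Equivalently, it is a minimal $L_\infty$-structure on $A[m-1]$ whose brackets are multiderivations. Gauge transformations are the exponentials of elements of $\prod_{k\geq 2}\Pol_k^{-m(k-1)}(A)$. On the Poisson side, the following statement is a variant of Melani's theorem \cite{Melani}.

\begin{theo}\label{theo:free}
Let $A$ be a free graded commutative algebra. Then $\MM_{\bbR^m}(A)$ is in bijection with the gauge classes of homotopy Poisson structures on $A$. If $\FFF$ corresponds to $\pi$, the following are equivalent:
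\begin{itemize}
\item[(1)] $\FFF$ is formal.
\item[(2)] $\pi=0$.
\item[(3)] The dg-Lie algebra $\Psi(\FFF)[m-1]$ is homotopy abelian, i.e.\ quasi-isomorphic to an abelian one.
\end{itemize}
If $\pi_k$ is the first non-zero term of $\pi$, then $\vartheta_n(\FFF)=0$ for $n<m(k-1)$ and $\vartheta_{m(k-1)}(\FFF)=\pi_k\neq 0$.
\end{theo}
\begin{proof}
For $A=\Sym(V)$, the complex $\bbL_A$ is homotopy equivalent to $A\otimes V$, so $\TT_k^{i,q}(A)=0$ for $i>0$. Thus $\Pol(A)\to\Gamma_\KK(A)$ is a quasi-isomorphism for each $q$. By the Goldman-Millson theorem for complete filtered dg-Lie algebras \cite{DR}, its part with $q<0$ induces a bijection on gauge classes of Maurer-Cartan elements. Together with \eqref{eqn:MC} and Theorem \ref{theo:main} (2), this gives the classification.

Since $\pi_k$ has weight $m(k-1)$ and is non-zero in cohomology whenever it is non-zero, we obtain the claim about $\vartheta_n$ and the equivalence of (1) and (2). Finally, $(A[m-1],\pi)$ is a minimal $L_\infty$-model of $\Psi(\FFF)[m-1]$, and a minimal $L_\infty$-algebra is homotopy abelian if and only if all its brackets vanish.
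\end{proof}

\begin{cor}\label{cor:classification}
Let $V$ be a vector space in degree $0$. Up to quasi-isomorphism, locally constant prefactorization algebras on $\bbR^m$ with cohomology isomorphic to $\Sym(V[1-m])$ are classified by isomorphism classes of pairs $(\g,[c])$, where $\g$ is a Lie algebra structure on $V$ and $[c]\in\HH^{m+1}_\CE(\g;\bbK)$. The class $\vartheta_m$ is the Lie bracket. If it vanishes, the only remaining obstruction is $\vartheta_{m^2}=c$.
\end{cor}
\begin{proof}
A $k$-vector field is determined by linear maps $\Lambda^kV\to\Sym^p(V[1-m])$, and such a map has internal degree $(m-1)(p-k)$. It has total degree $1$ if and only if $(m-1)p=m+1-k$. For $k\geq 2$ the solutions are $(k,p)=(2,1)$ and $(m+1,0)$. So $\pi=b+c$ with $b:\Lambda^2V\to V$ and $c:\Lambda^{m+1}V\to\bbK$. Polyvector fields with constant coefficients commute, so $[\pi,\pi]=0$ says that $b$ satisfies the Jacobi identity and that $c$ is a Chevalley-Eilenberg cocycle.

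Total degree $0$ requires $(m-1)p=m-k$, i.e.\ $(k,p)=(m,0)$. Hence gauge transformations fix $b$ and change $c$ by an arbitrary coboundary. Forgetting the marking amounts to dividing by the automorphism group of $\Sym(V[1-m])$, which is $\mathrm{GL}(V)$.
\end{proof}

For example, $\g=\mathfrak{sl}_2$ gives a one-parameter family of pairwise inequivalent prefactorization algebras on $\bbR^2$ with the same cohomology and the same universal first-order Massey product.

\section{\label{sec:envelopes}Factorization envelopes}
In this section $\bbK$ is $\bbR$ or $\mathbb{C}$. For an $L_\infty$-algebra $\g$, with no restriction on its grading or dimension, the factorization envelope on $M$ is
\begin{equation}
\UU\g^M(D)\,:=\,\CE_\bullet\big(\g\otimes\Omega_\cc^\bullet(D)\big)\quad.
\end{equation}
The filtration by $\Sym$-degree shows that it is locally constant and that $\UU$ preserves strict quasi-isomorphisms. Every $L_\infty$-algebra is connected by such quasi-isomorphisms to its minimal model and to a dg-Lie algebra. We write $\UU\g$ when $M=\bbR^m$.

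\subsection{The associated Poisson algebra}
For a graded Lie algebra $\g$ with zero differential, $\HH\UU\g$ is the commutative algebra $\Sym(\g[1-m])$. The argument of \cite[Sections 4.1 and 4.2]{BSV} applies unchanged: all classes are represented by products of top forms, and $\dd_\CE$ vanishes on products of top forms and at most one $(m-1)$-form. Brackets of envelopes were computed in \cite{BSV,ET}. We need the following version for $\langle-,-\rangle$.

\begin{lem}\label{lem:constant}
There is a constant $\kappa\neq 0$ such that $\langle x,y\rangle=\kappa\,[x,y]$, with the usual suspension signs, for all graded Lie algebras $\g$ and all $x,y\in\g[1-m]$.
\end{lem}
\begin{proof}
By naturality, we may take $\g$ to be free on $x$ and $y$ and consider only terms that are linear in each of them. The degrees of $x$ and $y$ affect only Koszul signs. Up to a shift, this part of $\UU\g(\bbR^m)$ is the homotopy fiber of the wedge product $\Omega^\bullet_\cc(\bbR^m)^{\otimes 2}\to\Omega^\bullet_\cc(\bbR^m)$. By the K\"unneth theorem, it is quasi-isomorphic to the homotopy fiber of the restriction of $\Omega^\bullet_\cc(\bbR^{2m})$ to the diagonal, hence to $\Omega^\bullet_\cc(\Conf_2(\bbR^m))$.

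On the summand of $\GGG(\bbR^m)$ with $x$ in the first disk and $y$ in the second, $\mu$ thereby becomes
\[
\hocolim_{\mathsf{C}_{\bbR^m}}\,\Omega^\bullet_\cc(D_1\times D_2)\,\longrightarrow\,\Omega^\bullet_\cc\big(\Conf_2(\bbR^m)\big)\quad.
\]
This is a quasi-isomorphism by \eqref{eqn:SvK} and Poincar\'e duality. So $\langle x,y\rangle\neq 0$. The bilinear part of $\HH\UU\g$ is spanned by $xy$ and $[x,y]$, and only the latter has the degree of $\langle x,y\rangle$.
\end{proof}

For a dg-Lie algebra $\g$, let $S\g:=\Sym(\g[1-m])$ be the $\bbP_m$-algebra whose bracket extends that of $\g$. The functor $S$ is left adjoint to $B\mapsto B[m-1]$.

\begin{theo}\label{theo:envelope}
For every dg-Lie algebra $\g$, the $\bbP_m$-algebras $\Psi(\UU\g)$ and $S\g$ are quasi-isomorphic.
\end{theo}
\begin{proof}
Both sides preserve quasi-isomorphisms. We may therefore assume that $\g$ has an auxiliary grading by positive integers that is compatible with the bracket and strictly lowered by $\dd_\g$. Indeed, take the cobar construction on the Chevalley-Eilenberg coalgebra of a minimal model, and give the generators from $\Sym^r$ the auxiliary degree $2r-1$.

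Give $x\otimes\omega\in\g\otimes\Omega_\cc^p(D)[1]$ the bidegree $(\vert x\vert,p-1)$, and place all operads in the second degree. By its explicit form \eqref{eqn:Psi}, the algebra $B:=\Psi(\UU\g)$ is then a bicomplex. Its first differential $\dd_{\mathrm{I}}$ is induced by $\dd_\g$, and its second differential $\dd_{\mathrm{II}}$ collects all other terms. The bracket has bidegree $(0,1-m)$, and \eqref{eqn:unit} consists of maps of bicomplexes. Moreover, $(B,\dd_{\mathrm{II}})$ is the result of the same construction for $\g$ with zero differential. Hence
\begin{equation}\label{eqn:HII}
\HH(B,\dd_{\mathrm{II}})\,=\,\Sym(\g[1-m])\quad,
\end{equation}
with $\Sym^j$ in second degree $j(m-1)$ and with $\dd_{\mathrm{I}}$ acting through $\dd_\g$. By Theorem \ref{theo:bracket} and Lemma \ref{lem:constant}, the bracket on $\Sym^1$ is $\kappa\,[-,-]$. We absorb $\kappa$ by rescaling $\g$.

Let $B_+\subset B$ be the part of positive auxiliary degree, which is a dg-ideal. Let $Y\subset B_+$ be spanned by the elements of second degree less than $m-1$ and the $\dd_{\mathrm{II}}$-cocycles of second degree $m-1$. Then $Y$ is closed under both differentials. It is also closed under the bracket, because the bracket lowers the second degree by $m-1$. By \eqref{eqn:HII}, the $\dd_{\mathrm{II}}$-cohomology of $Y$ is $\g[1-m]$, concentrated in second degree $m-1$. The projection $Y\to\g[1-m]$ is a morphism of shifted dg-Lie algebras. We obtain morphisms of $\bbP_m$-algebras
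\[
B\,\longleftarrow\,\Sym(Y)\,\longrightarrow\,S\g\quad,
\]
which are quasi-isomorphisms for $\dd_{\mathrm{II}}$ by \eqref{eqn:HII}. The auxiliary degree is non-negative, preserved by $\dd_{\mathrm{II}}$ and strictly lowered by $\dd_{\mathrm{I}}$. The associated filtration is bounded below and exhaustive, so both morphisms are quasi-isomorphisms for the total differential.
\end{proof}

\subsection{Formality and reconstruction}
\begin{cor}\label{cor:envelope}
Let $M$ be a non-empty manifold of dimension $m\geq 2$, and let $\g$ and $\h$ be $L_\infty$-algebras.
\begin{itemize}
\item[(1)] $\UU\g^M$ and $\UU\h^M$ are quasi-isomorphic if and only if $\g$ and $\h$ are.
\item[(2)] $\UU\g^M$ is formal if and only if $\g$ is homotopy abelian.
\item[(3)] If $\ell_k$ is the first non-zero bracket of a minimal model of $\g$, then the first non-zero universal Massey product of $\UU\g$ on $\bbR^m$ is $\vartheta_{m(k-1)}$. Up to a non-zero factor, it is the extension of $\ell_k$ to a multiderivation of $\Sym(\HH\g[1-m])$.
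\end{itemize}
\end{cor}
\begin{proof}
In (1), only the forward implication needs proof. We may assume that $\g$ and $\h$ are cofibrant dg-Lie algebras, so that $S\g$ is cofibrant. Restricting to a disk and using Theorem \ref{theo:envelope}, we obtain a quasi-isomorphism $f:S\g\to S\h$. Let $\chi:\g[1-m]\to\bbK$ be the constant term of $f$ on generators. It is a cochain map that kills brackets, so $x\mapsto x-\chi(x)$ extends to an automorphism of $S\g$. After precomposing with this automorphism, $f$ preserves the augmentations.

It then restricts to a quasi-isomorphism between the augmentation ideals, which are cofibrant $\bbP_m^\nun$-algebras. The functor $I\mapsto I/I^2$ is induction along the operad morphism that kills the product, so it is a left Quillen functor to shifted dg-Lie algebras. Applying it gives a quasi-isomorphism $\g\to\h$.

For (3), note that $S$ extends to $L_\infty$-algebras: extending all brackets to multiderivations makes $\Sym(\g[1-m])$ an $\Omega\KK$-algebra. This construction preserves strict quasi-isomorphisms. By Theorem \ref{theo:envelope}, the algebra $\UU\g$ therefore corresponds to the homotopy Poisson structure on $\Sym(\HH\g[1-m])$ that extends the brackets of the minimal model. Now apply Theorem \ref{theo:free}.

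The forward implication in (2) follows from (3) by restriction to a disk. Conversely, if $\g$ has zero differential and zero brackets, the projection $\Omega^\bullet_\cc(D)\to\HH^m_\cc(D)[-m]$ induces a quasi-isomorphism of prefactorization algebras $\UU\g^M\to\HH\UU\g^M$.
\end{proof}

\section{\label{sec:manifolds}General manifolds}
In this section $\bbK$ is again any field of characteristic $0$, and $\ori$ denotes the orientation local system of $M$.

\subsection{From disks to manifolds}
An open embedding $f:\bbR^m\to\bbR^m$ sends disks to disks, so it acts on $\Gamma_{\bbR^m}(A)$.

\begin{lem}\label{lem:embeddings}
Orientation-preserving embeddings act trivially on $\HH\Gamma_{\bbR^m}(A)$. The isomorphism \eqref{eqn:main} can be adjusted by a natural unipotent triangular automorphism so that orientation-reversing embeddings act on the $k$-th summand by $(-1)^{k-1}$.
\end{lem}
\begin{proof}
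By Theorem \ref{theo:Lurie} (a) and Lemma \ref{lem:change} (c), restriction to any disk is an isomorphism on Gamma-cohomology. So two embeddings that agree on some ball act in the same way. By the disk theorem, an orientation-preserving embedding agrees on a small ball with a compactly supported diffeomorphism, which agrees with the identity on another ball. Hence it acts trivially, and every orientation-reversing embedding acts like a linear reflection $\rho$.

The reflection acts on $\QQ$ and $\bbE_m$, compatibly with $\gamma$. On $\bbP_m$ it fixes the product and changes the sign of the bracket. Since $\Omega\KK$ is cofibrant, it has an endomorphism $\widetilde{\rho}$ with this effect on cohomology such that $\widetilde{\rho}\,\phi$ is homotopic to $\phi\,\rho$. By Lemma \ref{lem:change} (a), the quasi-isomorphisms \eqref{eqn:zigzag} identify $\rho^\ast$ with $\widetilde{\rho}^{\,\ast}$ on cohomology.

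The linear part of $\widetilde{\rho}$ is a cooperad endomorphism of $\KK$, hence it is determined in arity $2$. It therefore multiplies the generators with $k$ words by $(-1)^{k-1}$. The other terms of $\widetilde{\rho}$ are composites of generators of smaller arity. By \eqref{eqn:weight}, the $k$-th summand of \eqref{eqn:main} has arity $n+1-(m-1)(k-1)$, which strictly decreases with $k$. So $\rho^\ast$ maps this summand into those with index at most $k$, and its diagonal part is $\sigma=((-1)^{k-1})_k$. As $\rho^\ast$ is an involution, $N:=\frac12(1+\sigma\rho^\ast)$ is unipotent and satisfies $N\rho^\ast=\sigma N$. Composing \eqref{eqn:main} with $N$ proves the claim.
\end{proof}

\begin{theo}\label{theo:global}
Let $\FFF$ be a locally constant prefactorization algebra on a manifold $M$ of dimension $m\geq 2$, and let $\AA:=\HH\FFF$. For each $q$ there is a first quadrant spectral sequence
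\begin{equation}\label{eqn:SS}
E_2^{j,i}\,=\,\bigoplus_{k\geq 1}\HH^j\Big(M;\,\TT_k^{\,i-m(k-1),\,q}(\AA)\otimes\ori^{\otimes(k-1)}\Big)\ \Longrightarrow\ \HH^{i+j,q}\Gamma_M(\AA)\quad.
\end{equation}
If the stalks of $\AA$ are free, it degenerates and
\begin{equation}\label{eqn:global}
\HH^{n,q}\Gamma_M(\AA)\,\cong\,\bigoplus_{k\geq 1}\HH^{n-m(k-1)}\Big(M;\,\Pol_k^q(\AA)\otimes\ori^{\otimes(k-1)}\Big)\quad.
\end{equation}
In this case $\vartheta_n(\FFF)$ has at most two components, and $\FFF$ is formal if and only if these vanish for all $n$.
\end{theo}
\begin{proof}
The complexes $\Gamma_U(\AA\vert_U)$ form a presheaf on the poset of disks $U\subseteq M$. Let $G^{n,q}(D)$ be the space of cochains of bidegree $(n,q)$ on trees with outgoing color $D$. Then
\[
\Gamma_U^{n,q}\,=\,\prod_{D\subseteq U}G^{n,q}(D)\quad.
\]
The factor indexed by $D$ is the presheaf that represents $F\mapsto\Hom(F(D),G^{n,q}(D))$. It is therefore injective, and its limit is $G^{n,q}(D)$. So $\Gamma_M^{\bullet,q}=\lim_U\Gamma_U^{\bullet,q}$ is the limit of a bounded below complex of injective presheaves. This gives a spectral sequence
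\[
E_2^{j,i}\,=\,{\lim_U}^{\,j}\,\HH^{i,q}\Gamma_U\ \Longrightarrow\ \HH^{i+j,q}\Gamma_M\quad.
\]
Choose a chart for each $U$. By Theorem \ref{theo:main} and Lemma \ref{lem:embeddings}, the presheaf $\HH^{i,q}\Gamma_U$ is the local system appearing in \eqref{eqn:SS}. The nerve of the poset of disks is weakly equivalent to $M$ by \cite[Theorem A.3.1]{HA}, so $\lim^j$ is cohomology of $M$ with local coefficients.

If the stalks are free, only the rows with $i$ divisible by $m$ are non-zero. A non-zero differential would then raise $j$ by at least $m+1$, whereas $\HH^j(M;-)=0$ for $j>m$. This proves \eqref{eqn:global}. At most two values of $k$ satisfy $0\leq n-m(k-1)\leq m$, and the last claim is Lemma \ref{lem:obstruction}.
\end{proof}

\begin{ex}
Linear Chern-Simons theory on an oriented $3$-manifold has constant cohomology $A=\Sym(\bbK\,x)$ with $\vert x\vert=1$. For this algebra, $\Pol_k(A)$ is spanned by the two multiderivations that send $(x,\dots,x)$ to $1$ and to $x$, of degrees $-k$ and $1-k$. By \eqref{eqn:global}, any locally constant prefactorization algebra with this constant cohomology, on any $3$-manifold, has only two obstructions to formality. They are $\vartheta_2\in\HH^2(M;\bbK)$ and $\vartheta_3\in\HH^0(M;\ori)$, and the latter is the bracket $\langle x,x\rangle$.
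\end{ex}

\subsection{Sharpness}
\begin{propo}\label{prop:orders}
Let $n\geq 2$. There is a locally constant prefactorization algebra on $M$ with constant free cohomology whose first non-zero universal Massey product is $\vartheta_n$ if and only if $n=j+m(k-1)$ for some $k\geq 1$ and some $j$ with $\HH^j(M;\ori^{\otimes(k-1)})\neq 0$.
\end{propo}
\begin{proof}
Necessity follows from \eqref{eqn:global}. For sufficiency, let $A$ be free on generators $x_1,\dots,x_k$ of degree $m+1$ and a generator $z$ of degree $k(m+1)+1-n$. Let $\pi\in\Pol_k^{1-n}(A)$ be the multiderivation with $\pi(x_1,\dots,x_k)=z$ that vanishes on all other unordered tuples of generators.

Counting each generator separately gives $A$ a $\mathbb{Z}^{k+1}$-grading. All maps in the proofs of Theorems \ref{theo:main} and \ref{theo:global} respect it, so \eqref{eqn:global} holds in each multidegree. Let $w$ be the multidegree of $\pi$. A non-zero multiderivation of multidegree $sw$ must be non-zero on a tuple of generators that contains $x_1$ at least $s$ times. As $x_1$ is odd in $A[m]$, this is impossible for $s\geq 2$. Hence $\Gamma_M(A)$ is acyclic in the multidegrees $sw$ with $s\geq 2$.

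Choose $0\neq\omega\in\HH^j(M;\ori^{\otimes(k-1)})$ and a cocycle $\beta_1$ of bidegree $(n,1-n)$ and multidegree $w$ that represents $\omega\otimes\pi$. We solve
\[
\partial_\Gamma\beta_s\,=\,-\tfrac12\sum_{a+b=s}[\beta_a,\beta_b]
\]
recursively for $s\geq 2$, with $\beta_s$ of weight $s(n-1)+1$ and multidegree $sw$. This is possible because the right-hand side is a cocycle of multidegree $sw$. The sum $\sum_s\beta_s$ is a Maurer-Cartan element. By \eqref{eqn:MC} it defines a prefactorization algebra with cohomology $A$ whose first non-zero class is $\vartheta_n=[\beta_1]$.
\end{proof}

Finally, we show that freeness cannot be dropped from the degeneration statement of Theorem \ref{theo:global}, even for constant $\AA$. The mechanism is the one by which rotations produce Batalin-Vilkovisky operators \cite{Getzler}.

\begin{propo}\label{prop:sphere}
Let $m$ be even, and let $\FFF$ be a locally constant prefactorization algebra on $\bbS^m$ with cohomology $A$. There is a linear map $\Delta:A\to A$ of degree $1-m$ such that
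\begin{equation}\label{eqn:BV}
2\,\langle a,b\rangle\,=\,\Delta(ab)-\Delta(a)\,b-(-1)^{\vert a\vert}\,a\,\Delta(b)\quad.
\end{equation}
Moreover, there is a constant algebra $A$ for which \eqref{eqn:SS} does not degenerate on $\bbS^m$.
\end{propo}
\begin{proof}
A locally constant functor from the poset of disks to cochain complexes is a local system on $\bbS^m$. The homology of the based loop space of $\bbS^m$ acts naturally on the cohomology of its stalk. Let $\Delta$ be the action of a generator in homological degree $m-1$. This generator is primitive, so $\Delta$ acts on tensor products by the Leibniz rule.

The local system $U\mapsto C_\bullet(\mathsf{C}_U)$ is given by chains on the fibers of the tangent sphere bundle. This follows from \eqref{eqn:SvK}, because both $\Conf_2(U)$ and the sphere bundle of $U$ include as natural homotopy equivalences into the oriented blow-up of $U\times U$ along the diagonal. The Euler number of $\bbS^m$ is $2$, so $\Delta[\mathrm{pt}]=2\,[\bbS^{m-1}]$ for a suitable choice of generator. The maps \eqref{eqn:span} are natural in $U$, hence they commute with $\Delta$. Applying $\Delta$ to $[\mathrm{pt}]\otimes a\otimes b$ gives \eqref{eqn:BV}.

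Now let $A$ have basis $1,x,y,z$, with $\vert x\vert=\vert y\vert=m$ and $\vert z\vert=m+1$, and with all products of $x,y,z$ equal to zero. Setting $b(x,y)=b(y,x)=z$, and $b=0$ on all other pairs of basis elements, defines $b\in\Pol_2^{1-m}(A)\subseteq E_2^{0,m}$. Suppose that $b$ survives. Then there is a cocycle $\theta\in\Gamma^{m,1-m}_{\bbS^m}(A)$ whose restriction to a disk has $k=2$ component $b$.

Extend scalars to $A[\epsilon]:=A\otimes\bbK[\epsilon]/(\epsilon^2)$, with $\vert\epsilon\vert=0$. Then $\epsilon\,\theta$ is a Maurer-Cartan element, so it defines a locally constant prefactorization algebra on $\bbS^m$ with cohomology $A[\epsilon]$. By Theorems \ref{theo:main} (3) and \ref{theo:bracket}, this algebra has $\langle x,y\rangle=\pm\epsilon z\neq 0$. But $xy=0$, and $\Delta(x)=\Delta(y)=0$ because $A[\epsilon]$ vanishes in degree $1$. This contradicts \eqref{eqn:BV}.
\end{proof}

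\end{document}
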